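\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathbf e}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bg}{\boldsymbol\gamma}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\fp}{fp}

\title{Local solutions and connection formulas at all singular points of generalized hypergeometric systems with several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsubara-Heo and Oshima introduced a hypergeometric system in $n$ variables which contains those of Appell and Lauricella, and solved its connection problem among the $(n+1)!$ vertices of a permutohedron. We extend this to all singular points. For every $n$, every level and generic parameters, we construct a basis of local solutions at each point of a normal crossing compactification. We determine its exponents and compute its connection matrix with the basis at a vertex in terms of Gamma and trigonometric functions.
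\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the series
\[
F=\sum_{m\in\N^n}
\frac{(\ba_1)_{m_1}\cdots(\ba_n)_{m_n}(\bg)_{|m|}}
{(1-\ba'_1)_{m_1}\cdots(1-\ba'_n)_{m_n}(1-\bg')_{|m|}}\,x^m ,
\]
where $\ba_i\in\C^{p_i}$, $\ba'_i\in\C^{p'_i}$, $\bg\in\C^r$, $\bg'\in\C^{r'}$ and $p'_i-p_i=r-r'$ for all $i$. A vector inside a Pochhammer symbol, a Gamma function or a linear factor stands for the product over its entries. The number $L=r-r'$ is called the level. Lauricella's $F_D$, $F_A$, $F_B$ and $F_C$ are the simplest cases of level $0$, $1$, $-1$ and $2$.

Matsubara-Heo and Oshima \cite{MO} attach a system $\M$ to this series and find its rank and singular set. They give bases of series solutions at the torus fixed points of the permutohedral variety, which we call \emph{vertices}, and connection formulas between them \cite[\S3.3, \S6.6]{MO}. No vertex lies on a singular component such as $x_1=1$, $x_1=x_2$ or $\sum x_i^{1/L}=1$. When $n=2$ and $L=0$, the vertices are six of the fifteen normal crossing points. At other points exponents occur with multiplicities, and \cite{MO} reaches complete bases there only in cases with extra symmetry. Even for Appell's $F_2$, two of the fifteen points are left over \cite[\S5.5]{MO}.

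We remove the restriction to vertices. Inverting the variables changes $L$ into $-L$, so we assume $L\ge0$. If $L=0$, let $Y=\overline M_{0,n+3}$. If $L>0$, the singular set lifts to a hyperplane arrangement in the variables $x_i^{1/L}$, and we let $Y$ be its wonderful model. In both cases the singular set lies in a normal crossing divisor of $Y$.

\begin{thm}\label{main}
Let $n$ and $L$ be arbitrary and the parameters generic. At every point $P$ of $Y$ there is an explicit basis of solutions of $\M$ with the following properties.
\begin{itemize}
\item[(1)] Each member is a monomial in the local equations of the divisor times a function holomorphic at $P$. The exponents are explicit, and the Taylor coefficients are given by one-dimensional integrals.
\item[(2)] Along an explicit path, the connection matrix with the basis at a vertex is explicit in terms of Gamma and trigonometric functions.
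\end{itemize}
\end{thm}

The precise statements are Theorem~\ref{zero} for $L=0$ and Theorems~\ref{global}, \ref{local} and \ref{connection} for $L>0$. With the formulas of \cite{MO} between vertices, they connect any two points of $Y$. For $L=0$ each connection coefficient is a sum of at most $n+1$ products. For $L>0$ the coefficients come from the block Gauss decomposition of a matrix whose entries are sums of such products, and we do not reduce them further. As in the connection formulas of \cite{MO}, the parameters are generic, so logarithmic cases are not treated.

We write solutions as integrals $\int f_0(tx_0)\cdots f_n(tx_n)\,dt/t$, where each $f_i$ solves a hypergeometric equation in one variable. For $L=0$ the local solutions are given by compact cycles on the components of a stable curve. For $L>0$ the equations for the $f_i$ are irregular. We choose the $f_i$ so that the integral can be followed from $P$ to a vertex without any Stokes jump. This gives a basis that is triangular with respect to the local solutions at $P$, and an invariant pairing determines the triangular matrix.

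For one variable, the behaviour at the non-toric singular point is due to N{\o}rlund \cite{No}; see also \cite{Bu}. Results for particular functions include \cite{Be} for $F_D$ and \cite{Mi2} for $F_2$. Connection formulas between toric points of general GKZ systems are in \cite{M2}. The monodromy of $F_C$ and its analogues of higher level is computed in \cite{Go,KMOT}. Oshima \cite{Os} describes how the local spectra of KZ-type equations change under middle convolution. Three of our tools are borrowed: Laplace transforms of sectorial solutions \cite{BJL}, expansion of an integral by regions \cite{BS}, and the use of intersection pairings in connection problems \cite{Mi1}.

In \S\ref{s2} we collect the facts needed in one variable and normalize the solutions at a vertex. In \S\ref{s3} we treat level zero. In \S\ref{s4} we treat positive level.

\section{Generalized hypergeometric functions}\label{s2}

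We put $\ii=\sqrt{-1}$ and $\e(s)=e^{2\pi\ii s}$. The symbol $\fp\int$ denotes Hadamard's finite part. It is used for integrands which, at each end of the path, either decay exponentially or have an expansion in powers with non-integral exponents.

\subsection{Functions of one variable}

Let $\ba\in\C^p$, $\ba'\in\C^{p+L}$ and $\vartheta=z\,d/dz$. Consider
\begin{equation}\label{ode}
(\vartheta-\ba')f=(-1)^Lz(\vartheta+\ba)f .
\end{equation}
Put $\phi(s)=\Gamma(\ba'-s)/\Gamma(1-\ba-s)$, $\xi_\nu=\e(-\alpha_\nu)$ and $\xi'_\nu=\e(\alpha'_\nu)$. The series
\[
g_\nu(z)=-\sum_{s\in\alpha'_\nu+\N}\Res\,\phi(s)z^s,\qquad
g^\infty_\nu(z)=\frac1{2\pi\ii}\sum_{s\in-\alpha_\nu-\N}\phi(s)z^s
\]
solve \eqref{ode}. The $g_\nu$ form a basis at $0$. The $g_\nu^\infty$ form a basis at $\infty$ if $L=0$, and are formal solutions if $L>0$.

A \emph{symbol} is a rational function $R(\zeta)$ whose poles in $\C^\times$ are simple and lie among the $\xi_\nu$. We put
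\[
f[R]=\sum_\nu R(\xi'_\nu)\,g_\nu,\qquad
\res_\nu R=\Res_{\zeta=\xi_\nu}R(\zeta)\frac{d\zeta}{\zeta},\qquad G=f[1].
\]
Thus $G$ is Meijer's function $G^{p+L,0}_{p,p+L}$, and $f[\zeta^l](z)=G(e^{2\pi\ii l}z)$. We use the following classical facts \cite[Chapter V]{Lu}, \cite{No}.

\begin{itemize}
\item[(A)] Suppose $R=O(\zeta^l)$ at $0$ and $R=O(\zeta^{l'})$ at $\infty$. In the sector
\[
-L\pi/2-2\pi l<\arg z<L\pi/2-2\pi l'
\]
the function $f[R]$ is the Barnes integral $\frac1{2\pi\ii}\int\phi(s)R(\e(s))z^s\,ds$. Hence, on each ray of this sector,
\[
f[R]\sim\sum_\nu(\res_\nu R)\,g^\infty_\nu\quad(z\to\infty),\qquad
\fp\int_0^\infty f[R](z)\,z^{-s}\frac{dz}z=\phi(s)R(\e(s)).
\]
\item[(B)] If $L=0$, then $G$ is $(1-z)^\delta$ times a non-zero holomorphic function near $z=1$, where $\delta=p-1-|\ba|-|\ba'|$. Moreover $\fp\int_0^1G(z)z^{-s}\,dz/z=\phi(s)$.
\item[(C)] If $L>0$, then for $|\arg y|\le\pi$ we have an expansion
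\[
G(y^L)\sim\widehat G(y)=e^{-Ly}y^{\lambda}(c_0+c_1y^{-1}+\cdots),\qquad
\lambda=|\ba|+|\ba'|-p+\tfrac{1-L}2,\quad c_0\neq0 .
\]
\end{itemize}
Here $|\ba|$ is the sum of the entries. We shall use the symbols
\[
R^+_\nu=\frac{\xi_\nu}{\zeta-\xi_\nu},\qquad
R^-_\nu=\frac{\zeta}{\zeta-\xi_\nu},\qquad
Q^\pm=\frac{\prod_\nu\bigl(1-(\xi'_\nu/\zeta)^{\pm1}\bigr)}{\prod_\nu\bigl(1-(\xi_\nu/\zeta)^{\pm1}\bigr)}
=\sum_{j\ge0}q^\pm_j\zeta^{\mp j}.
\]
Note that $\res_\nu R_\nu^\pm=1$ and $f[\zeta^lQ^\pm]=0$.

Suppose $L=0$. By (A), the functions
\[
N_\nu=f[R^+_\nu-R^+_{\nu+1}]\qquad(1\le\nu<p)
\]
are holomorphic for $|\arg z|<2\pi$, in particular at $z=1$. Together with $G$ they form a basis. The continuation of $G$ to $0<\pm\arg z<2\pi$ is the Barnes integral with symbol $1-Q^\pm$.

For $L>0$ we need solutions that keep one asymptotic expansion on a half plane. They are classical (cf.\ \cite{DM}). We include the verification because we need their symbols.

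\begin{lem}\label{sector}
Let $L>0$, $|\psi|<\pi/L$ and $\psi\notin\frac{\pi}{2L}\Z$. For each of the $L$ integers $l$ with $\theta_l:=\psi+2\pi l/L\in(-\pi,\pi)$, put
\[
R_{[l]}=\zeta^l\Bigl(1+\sum_{0<j<L(|\theta_l|/\pi-1/2)}q^\pm_j\zeta^{\mp j}\Bigr),
\qquad \pm=\operatorname{sign}\theta_l .
\]
Then for $|\arg y-\psi|\le\pi/2$ we have
\[
f[R_{[l]}](y^L)\sim\widehat G(e^{2\pi\ii l/L}y),\qquad
f[R_\nu^{\operatorname{sign}\psi}](y^L)\sim g_\nu^\infty(y^L).
\]
These $p+L$ solutions form a basis. We have $R_{[0]}=1$, and the expansions for $R_{[0]}$ and $R_\nu^{\pm}$ hold whenever $0<|\psi|<\pi/L$.
\end{lem}

\begin{proof}
The assertion for $R^\pm_\nu$ is (A). For $R_{[l]}$ assume $\theta_l<0$; the other case is symmetric. Let $J$ be the largest $j$ in the sum, or $0$ if the sum is empty. Put $\chi_j=\arg y+2\pi(l+j)/L$. By (C), $f[\zeta^{l+j}]$ has exponential size $\exp(-L|y|\cos\chi_j)$ when $|\chi_j|\le\pi$.

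If $\chi_0\ge-\pi$, then $|\chi_j|<|\chi_0|$ for $0<j\le J$. So the term $\zeta^l$ dominates.

Suppose $\chi_0\le-\pi$. Subtract $\zeta^lQ^-$ from the symbol, which does not change the solution. Let $j'$ be the least integer greater than $J$ with $\chi_{j'}>-\pi/2$. The new symbol is a combination of the $\zeta^{l+j}$ with $J<j\le L$ and of the $\zeta^{l+j'}R_\nu^+$. The latter give solutions of polynomial growth by (A), since $\chi_{j'-1}<\pi/2$. We have $\pi/2<\chi_L\le\pi$, and $|\chi_j|<\chi_L$ for $J<j<L$. Hence the solution is asymptotic to a multiple of $\widehat G(e^{2\pi\ii l/L}y)$. Comparison on the ray $\chi_0=-\pi$ shows that the multiple is $1$.

For $l=0$ the sum is empty. The excluded values of $\psi$ then matter only if $|\psi|>\pi/2$, which forces $L=1$, and in that case none is excluded. Finally, the solutions are independent because their expansions have distinct exponential factors or distinct exponents modulo $L\Z$.
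\end{proof}

\subsection{The system $\M$}

Put $\ba_0=\bg'$, $\ba'_0=\bg$, $p_0=r'$ and $p'_0=r$, so that $p_i'=p_i+L$ for $0\le i\le n$. From now on $x_0,\dots,x_n$ are homogeneous coordinates, and the variables of $F$ are $(-1)^Lx_i/x_0$. With $\vartheta_i=x_i\partial/\partial x_i$, the system of \cite[\S6.1]{MO} becomes
\[
\M:\qquad \sum_{i=0}^n\vartheta_iu=0,\qquad
x_i(\vartheta_i+\ba_i)(\vartheta_j-\ba'_j)u=x_j(\vartheta_j+\ba_j)(\vartheta_i-\ba'_i)u .
\]
We take the following facts from \cite[\S6.2, \S6.4]{MO}, under the standing assumptions $p_i+p_i'>1$ $(i\ge1)$ and $r+r'>0$ of that paper.
\begin{itemize}
\item The rank is $\sum_jp_0\cdots p_{j-1}p'_{j+1}\cdots p'_n$.
\item If $L=0$, the singular set lies in the hyperplanes $x_i=0$ and $x_i=x_j$.
\item If $L>0$ and $x_i=y_i^L$, the singular set lies in the hyperplanes $\sum\omega_iy_i=0$, where each $\omega_i$ is zero or an $L$-th root of unity.
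\item $\M$ is the reduction of a homogeneous GKZ system. It therefore has regular singularities \cite{Ho}.
\end{itemize}

We add a subscript $i$ to the objects of the previous subsection formed with $(\ba_i,\ba'_i)$. If $f_i$ solves the $i$-th equation \eqref{ode}, then
\[
f=\prod_{i=0}^n f_i(tx_i)
\]
satisfies the second group of equations of $\M$, and $\sum\vartheta_i$ acts on it as $t\,\partial/\partial t$. So the integral of $f\,dt/t$ over a cycle, or its finite part along a ray, solves $\M$.

The parameters are always \emph{generic}. This means that finitely many non-constant affine functions of them, which appear below, take non-integral values. It suffices that the parameters and $1$ be linearly independent over $\mathbb Q$. Multiplying the unknown by a monomial then gives the normalization of \cite{MO}, in which each $\ba_i'$ $(i\ge1)$ has a zero entry.

\subsection{Solutions at a vertex}

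Each ordering of the indices defines a vertex. We describe the vertex $|x_0|\gg\dots\gg|x_n|$. Let $v=(j,(\nu_i)_{i\ne j})$, where $1\le\nu_i\le p_i$ for $i<j$ and $1\le\nu_i\le p'_i$ for $i>j$. Put
\[
s_i=-\alpha_{i\nu_i}\ \ (i<j),\qquad s_i=\alpha'_{i\nu_i}\ \ (i>j),\qquad s_j=-\sum_{i\ne j}s_i .
\]
Expand $\prod_{i<j}g^\infty_{i\nu_i}(x_i)\prod_{i>j}g_{i\nu_i}(x_i)$, and multiply each monomial of total degree $-s$ by $\phi_j(s)x_j^s$. Call the resulting series $\Psi_v$. Its leading coefficient is
\begin{equation}\label{lead}
(2\pi\ii)^{-j}\prod_{i=0}^n\frac{\prod'_\mu\Gamma(\alpha'_{i\mu}-s_i)}{\prod_\mu\Gamma(1-\alpha_{i\mu}-s_i)},
\end{equation}
where the prime omits the factors $\Gamma(0)$. Up to this constant and the branches of the powers, the $\Psi_v$ are the series $F$ (for $j=0$) and $G_\varepsilon$ (for $j>0$) of \cite[\S6.6]{MO}. They converge near the vertex and form a basis. Gamma functions enter our connection formulas only through \eqref{lead}.

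For a tuple $R=(R_i)$ of symbols we put
\begin{equation}\label{cv}
c_v(R)=R_j(\e(s_j))\prod_{i<j}\res_{\nu_i}R_i\prod_{i>j}R_i(\xi'_{i\nu_i}).
\end{equation}

\section{Global structure at level zero}\label{s3}

\subsection{Points of the compactification}

Let $L=0$ and $t_i=1/x_i$. A point $P\in\overline M_{0,n+3}$ is a stable curve marked by $0,\infty,t_0,\dots,t_n$. The chain of components from $0$ to $\infty$ divides the indices into \emph{blocks} $S_1,\dots,S_m$. We renumber the indices so that the blocks are consecutive intervals.

A \emph{cluster} is either a single index or the set of indices cut off by a node outside the chain. The \emph{children} of a cluster are the maximal clusters properly contained in it. The nodes give local coordinates $\rho_1,\dots,\rho_{m-1}$ and $\rho_K$, one for each cluster with $|K|\ge2$. Up to units,
\begin{equation}\label{coord}
\frac{x_{i'}}{x_i}=\rho_a\cdots\rho_{a'-1}\quad(i\in S_a,\ i'\in S_{a'},\ a<a'),\qquad
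1-\frac{x_{i'}}{x_i}=\prod_{K\ni i,i'}\rho_K\quad(i\ne i'\in S_a).
\end{equation}

Near $P$ the points $t_i$ $(i\in K)$ lie in a small disc $D_K$, and these discs are nested like the clusters. Choose a base point near $P$ with $0<\arg x_i<2\pi$, such that disjoint discs of one block are seen from $t=0$ under disjoint angles. This holds if the remaining coordinates and the arguments of the $\rho_K$ are generic and the $\rho$'s are small. Join the base point to the vertex by changing only the moduli $|x_i|$, keeping the blocks far apart. This path avoids the singular set.

\subsection{Local solutions and the connection problem}

A \emph{datum} consists of a block $S=S_a$ and a choice of the factors of $f=\prod f_i(tx_i)$ as follows:
\begin{itemize}
\item $f_i=g^\infty_{i\nu_i}$ if $i$ lies in an earlier block;
\item $f_i=g_{i\nu_i}$ if $i$ lies in a later block;
\item $f_i\in\{G_i,N_{i,1},\dots,N_{i,p_i-1}\}$ if $i\in S$.
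\end{itemize}
We require $T=\{i\in S: f_i=G_i\}$ to be non-empty. For a cluster $K\subset S$ put $\delta(K)=\sum_{i\in K\cap T}\delta_i$.

Take an annulus about $t=0$ containing the $t_i$ with $i\in S$ and no others, and let $-2\pi<\arg t<0$. For $k\in T$, let $U_k$ be the integral of $f\,dt/t$ along the ray from the inner circle to $t_k$, regularized at both ends. On the inner circle $f$ is a sum of terms with monodromy $\e(\mu)\ne1$, and we add the integral of each term around the circle divided by $\e(\mu)-1$. At $t_k$ we stop on a small circle and add the integral around it divided by $1-\e(\delta_k)$. All circles are positively oriented.

If $K\cap T=\{k_1,\dots,k_l\}\neq\emptyset$ with $\arg x_{k_1}>\dots>\arg x_{k_l}$, put
\begin{equation}\label{UK}
U_K=\sum_{h=1}^l\e(\delta_{k_1}+\dots+\delta_{k_{h-1}})\,
\frac{1-\e(\delta_{k_h})}{1-\e(\delta(K))}\,U_{k_h}.
\end{equation}
For $k\in T$ define symbols $R_i^{(k)}$ $(i\in S)$ as follows. Put $R_k^{(k)}=1$. For $i\in T\setminus\{k\}$ put $R^{(k)}_i=1-Q_i^\pm$, with the sign of $\arg x_i-\arg x_k$. If $f_i=N_{i,\nu}$, put $R^{(k)}_i=R^+_{i,\nu}-R^+_{i,\nu+1}$.

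\begin{thm}\label{zero}
For each datum, take the following solutions:
\begin{itemize}
\item[(a)] $U_K$, for every maximal cluster $K$ that meets $T$;
\item[(b)] $U_{K'}-U_{K''}$, where $K'$ and $K''$ are consecutive, in the order of the arguments, among those children of a cluster $K$ that meet $T$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(1)] As the datum varies, these solutions form a basis.
\item[(2)] Put $\kappa_b=\sum_{i\in S_1\cup\dots\cup S_b}\alpha_{i\nu_i}$ for $b<a$, and $\kappa_b=\sum_{i\in S_{b+1}\cup\dots\cup S_m}\alpha'_{i\nu_i}$ for $b\ge a$. The solutions (a) and (b) are holomorphic functions at $P$ multiplied, respectively, by
\[
\prod_b\rho_b^{\kappa_b}\qquad\text{and}\qquad
\prod_b\rho_b^{\kappa_b}\prod_{J\supset K}\rho_J^{1+\delta(J)},
\]
where $J$ runs over the clusters containing $K$.
\item[(3)] Their expansions at the vertex are given by \eqref{UK} and
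\begin{equation}\label{Uk}
U_k=\sum_v c^S_v(R^{(k)})\,\Psi_v .
\end{equation}
Here $v=(j,\nu)$ runs over the indices with $j\in S$ whose entries $\nu_i$ $(i\notin S)$ are those of the datum, and $c_v^S$ is \eqref{cv} with the products restricted to $i\in S$.
\end{itemize}
\end{thm}

\begin{proof}
We begin with (3). Along the path, $U_k$ is defined by the same integral. Near the vertex, cut the segment of integration at circles that separate the points $t_i$. Regularize each piece at these circles; the added terms cancel between adjacent pieces. We obtain one compact cycle for each $j\in S$ with $j\le k$.

On the $j$-th cycle, $|tx_i|$ is large for $i<j$ and small for $i>j$. So all factors other than $f_j$ have uniformly convergent expansions. For $i\in S$ these are
\[
\sum_\nu(\res_\nu R_i^{(k)})\,g^\infty_{i\nu}\quad(i<j),\qquad
\sum_\nu R_i^{(k)}(\xi'_{i\nu})\,g_{i\nu}\quad(i>j).
\]
Integrate termwise, using (A) if $j<k$ and (B) if $j=k$. This gives the terms of \eqref{Uk} with first entry $j$. The terms with $j>k$ vanish because $\res_\nu1=0$.

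Next we prove (1). Fix $k$ and let the datum vary subject to $k\in T$. Each $f_i$ with $i\in S\setminus\{k\}$ then runs through a basis of solutions. Hence the part $j=k$ of \eqref{Uk} is a tensor product of invertible matrices. So the matrix of \eqref{Uk} is block triangular and invertible, and the $U_k$ form a basis.

By \eqref{UK}, $U_K$ is a combination of the $U_{K'}$, over the children $K'$ meeting $T$, whose coefficients sum to $1$. Therefore $U_K$ and the differences (b) determine these $U_{K'}$. Descending from the maximal clusters, we recover every $U_k$ from (a) and (b). For each datum there are exactly $|T|$ solutions (a) and (b). This proves (1).

For (2), note that inside $D_K$ the function $f$ branches only at $t_{k_1},\dots,t_{k_l}$, with scalar monodromy $\e(\delta_{k_h})$. The loop $\partial D_K$ is the product of the loops around these points in this order. So \eqref{UK} says that $U_K$ is the integral from the inner circle to $\partial D_K$, plus the integral around $\partial D_K$ divided by $1-\e(\delta(K))$.

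For a maximal cluster this is a compact cycle on the component of the chain belonging to $S$, away from its nodes and marked points. It can be kept fixed in a neighbourhood of $P$. By \eqref{coord}, the integrand on it is $\prod\rho_b^{\kappa_b}$ times a function holomorphic in the local coordinates.

In $U_{K'}-U_{K''}$ the part outside $D_K$ cancels. What remains is a compact cycle joining $\partial D_{K'}$ to $\partial D_{K''}$. Fix $k\in K$ and use the coordinate $\sigma$ defined by
\[
t=t_k\Bigl(1+\sigma\prod_{J\supset K}\rho_J\Bigr).
\]
In this coordinate the cycle can again be kept fixed. On it, for $i\in S$, the function $1-tx_i$ is a unit times the product of the $\rho_J$ with $J\supset K\cup\{i\}$. The factors $N_{i,\nu}$ are holomorphic, the factors $G_i$ are described by (B), and $dt/t$ contributes $\prod_{J\supset K}\rho_J$. This gives the second monomial.
\end{proof}

The Taylor coefficients at $P$ are obtained by expanding the integrand on these fixed cycles.

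\subsection{Example: two variables}

For $n=2$ the theorem covers all fifteen normal crossing points. Consider the point with one block and the clusters $K=\{0,1\}\subset J=\{0,1,2\}$. Put $\Delta_I=1+\sum_{i\in I}\delta_i$. The basis is the following.
\[
\begin{array}{c|c|c|c}
\text{solution}&T&\text{exponents of }(\rho_K,\rho_J)&\text{number}\\\hline
U_J&\text{any}&(0,0)&p_0p_1p_2-(p_0-1)(p_1-1)(p_2-1)\\
U_K-U_2&\{0,2\}&(0,\Delta_{02})&p_1-1\\
U_K-U_2&\{1,2\}&(0,\Delta_{12})&p_0-1\\
U_K-U_2&J&(0,\Delta_{012})&1\\
U_0-U_1&\{0,1\}&(\Delta_{01},\Delta_{01})&p_2-1\\
U_0-U_1&J&(\Delta_{01},\Delta_{012})&1
\end{array}
\]
Modulo integers, and after renaming the indices, the exponents and multiplicities agree with the list $[A_{01}:A_{34}]$ of \cite[\S5.2]{MO}. Theorem~\ref{zero} supplies the corresponding solutions and their connection coefficients, and extends the whole list to every $n$.

\section{Global structure at positive level}\label{s4}

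\subsection{Points of the compactification}

Let $L>0$, $x_i=y_i^L$ and $t=\tau^L$. Let $\mathcal L$ be the set of non-zero forms $\sum\omega_iy_i$ in which each $\omega_i$ is zero or an $L$-th root of unity. A \emph{flat} is an intersection of kernels of such forms. Let $Y$ be obtained from $\mathbb P^n$ by blowing up all flats in order of increasing dimension \cite{DP}.

A point $P\in Y$ determines a flag of flats $0=Z_0\subset Z_1\subset\dots\subset Z_m=\C^{n+1}$. Near $P$ we have
\[
y=r_1\eta_1+\dots+r_m\eta_m,\qquad r_a=\rho_1\cdots\rho_{a-1},\quad r_1=1 .
\]
Here $\eta_a$ varies in an affine hyperplane of a complement of $Z_{a-1}$ in $Z_a$, and the divisor is $\rho_1\cdots\rho_{m-1}=0$. The \emph{depth} $d(\ell)$ of $\ell\in\mathcal L$ is the least $a$ with $\ell|_{Z_a}\ne0$. For this $a$ we have $\ell(\eta_a)\ne0$, so $\ell(y)$ is $r_a$ times a unit. We write $d(i)=d(y_i)$ and number the indices so that $d(0)\le\dots\le d(n)$.

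Multiply the $\eta_a$ by generic constants so that $\arg\ell(\eta_{d(\ell)})\notin\frac\pi{2L}\Z$ for all $\ell\in\mathcal L$. Multiplying the $y_i$ by roots of unity does not change $x$. So we may also assume that $\psi_i=\arg y_i(\eta_{d(i)})$ satisfies $|\psi_i|<\pi/L$. Our base point has small positive $\rho_b$.

At infinity, the solutions of Lemma~\ref{sector} for the index $i$ behave like $e^{-L\omega_iy}y^{\lambda_i}$. In the \emph{algebraic} case $\omega_i=0$ and $\lambda_i=-L\alpha_{i\nu}$. In the \emph{exponential} case $\omega_i=\e(l/L)$ and $\lambda_i$ is given by (C). By genericity, for all such choices and all $\nu_i$,
\begin{equation}\label{nonint}
\sum_{d(i)\le b}\lambda_i+L\sum_{d(i)>b}\alpha'_{i\nu_i}\notin\Z\qquad(0\le b\le m).
\end{equation}
Let $E_a$ be the span of the solutions of the form $\rho^\kappa\times(\text{holomorphic at }P)$ with
\begin{equation}\label{kappa}
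\kappa_b=-\sum_{d(i)\le b}\lambda_i\quad(b<a),\qquad
\kappa_b=L\sum_{d(i)>b}\alpha'_{i\nu_i}\quad(b\ge a)
\end{equation}
for some such choices. By \eqref{nonint}, the monodromy around $\rho_b=0$ has no common eigenvalue on $\sum_{a\le b}E_a$ and on $\sum_{a>b}E_a$. In particular the sum of the $E_a$ is direct.

\subsection{Expansion of an integral at a point}

Consider $f=\prod f_i(\tau^Lx_i)$ on a ray $\arg\tau=\varphi$, and an integer $a^*\le m$. We make two assumptions.
\begin{itemize}
\item[(i)] For $d(i)\le a^*$, the factor $f_i$ has one of the expansions of Lemma~\ref{sector} in a sector around the ray.
\item[(ii)] The form $\ell=\sum_{d(i)\le a^*}\omega_iy_i$ has depth $a^*$, and $\operatorname{Re}\bigl(e^{\ii\varphi}\ell(\eta_{a^*})\bigr)>0$.
\end{itemize}
For $a\le a^*$ put $\ell_a=\sum_{d(i)\le a}\omega_iy_i$. If $a<a^*$, then $\ell_a$ vanishes on $Z_a$, because $\ell$ and the remaining $y_i$ do.

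Define a series $I_a(f)$ as follows. Put $\tau=\sigma/r_a$. Replace $f_i$ by its expansion at $\infty$ if $d(i)<a$, and by its expansion at $0$ if $d(i)>a$. The exponential factors with $d(i)<a$ combine to $\exp(-L\sigma\ell_{a-1}/r_a)$, which is holomorphic in $\rho$. Now expand in $\rho$ at fixed $\sigma$, and apply $L\fp\int_0^{\infty e^{\ii\varphi}}d\sigma/\sigma$ to each coefficient. The finite parts exist by \eqref{nonint}. The result is a finite sum of power series in $\rho$, multiplied by monomials \eqref{kappa}.

\begin{lem}\label{regions}
Each $I_a(f)$ converges near $P$ and belongs to $E_a$. Moreover
\[
L\fp\int_0^{\infty e^{\ii\varphi}}f\,\frac{d\tau}\tau=\sum_{a\le a^*}I_a(f).
\]
\end{lem}

\begin{proof}
Put $\rho_b=h^{w_b}$ with $w_b>0$, put $r_{m+1}=hr_m$, and let $h\to+0$. Cut the ray at $|\tau|=\tau_b=(r_br_{b+1})^{-1/2}$ for $1\le b\le a^*$. Every solution of the $i$-th equation grows at most like $\exp(C|\tau y_i|)$ at infinity. So by (ii) the part beyond $\tau_{a^*}$ is smaller than any power of $h$.

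Consider the piece from $\tau_{a-1}$ to $\tau_a$, where $\tau_0=0$. There is $c>0$ such that on this piece
\[
|\tau y_i|\ge h^{-c}\ \ (d(i)<a),\qquad |\tau y_i|\le h^c\ \ (d(i)>a),\qquad
\tau\ell_a=\sigma\ell_a(\eta_a)+O(h^c).
\]
Take a factor with $d(i)=a$ and remove its exponential. What is left, and each of its derivatives with respect to $\log y_i$, is bounded by a fixed power of $|\sigma|+|\sigma|^{-1}$. Hence a sufficiently long truncation of the expansion defining $I_a$ approximates $f$ on this piece, uniformly, to any prescribed power of $h$. Near $\tau=0$ the finite part is an integral over a compact cycle, so the approximation applies there as well.

The integral of a term over the piece is its finite part over the whole ray, minus its finite parts over the two tails. Near $\tau_b$ $(b<a^*)$, the expansions for $a=b$ and $a=b+1$ re-expand into the same series, namely the one in which all factors and $e^{-L\tau\ell_b}$ are expanded. This is a series in powers of $\tau$ with the exponents \eqref{nonint} modulo $\Z$. The two tails at $\tau_b$ are its termwise primitive with opposite signs, so they cancel. This proves the formula as an asymptotic expansion in $h$.

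The integral solves $\M$, which has regular singularities along a normal crossing divisor. By \cite{De} it is a finite sum of terms $\rho^\kappa(\log\rho)^l\times(\text{holomorphic})$ near $P$. For generic $w$, distinct monomials in $\rho$ give distinct powers of $h$. So the asymptotic expansion coincides with this convergent one. The terms with $\kappa$ in a given class modulo $\Z^{m-1}$ form a solution, and different $a$ give different classes.
\end{proof}

\subsection{A global basis}

Let $\mathcal E_i$ be the set of the $p'_i$ symbols of Lemma~\ref{sector} for the index $i$ and $\psi=\psi_i$. A \emph{label} is a tuple $R\in\prod\mathcal E_i$ which has an exponential member, and whose first exponential member is $R_{[0]}=1$. If that member has index $k$, the associated form is
\[
\ell_R=y_k+\sum_{i>k}\omega_iy_i .
\]
It is not real at the base point. So there is $\varphi$ with $|\varphi|<\pi/2$ and $\operatorname{Re}(e^{\ii\varphi}\ell_R)>0$. By Lemma~\ref{sector},
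\begin{equation}\label{uR}
u_R=L\fp\int_0^{\infty e^{\ii\varphi}}\prod_if_i[R_i](\tau^Lx_i)\,\frac{d\tau}\tau
\end{equation}
is a solution, and it does not depend on $\varphi$.

We join the base point to the vertex as follows. Move $y_0$ horizontally far to the right, then $y_1$, and so on, each much less far than the previous one. Consider a form $y_k+\sum_{i>k}\omega_iy_i$. It is constant before the $k$-th step, keeps its non-zero imaginary part during that step, and has positive real part afterwards. Every form of $\mathcal L$ is proportional to one of these, so the path avoids the singular set.

\begin{thm}\label{global}
The $u_R$ form a basis of solutions, and along this path
\[
u_R=\sum_vc_v(R)\,\Psi_v .
\]
\end{thm}

\begin{proof}
In the steps $j\le k$, the argument of $y_j$ keeps its sign and decreases in absolute value. The symbol $R_j$ is $R_\nu^\pm$ or $1$, so its expansion stays valid by the last assertion of Lemma~\ref{sector}. Also $\operatorname{Re}(e^{\ii\varphi}\ell_R)$ does not decrease. Thus \eqref{uR} continues $u_R$ through these steps.

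After the $k$-th step we rotate the ray to $\varphi=0$. From then on $\operatorname{Re}y_k$ is much larger than $|y_i|$ for $i>k$. The factor $G_k$ therefore makes the integral converge, whatever the behaviour of the later factors. So the same integral represents $u_R$ near the vertex, where the $\arg y_i$ are small.

Apply Lemma~\ref{regions} to the coordinate flag, for which $d(i)=i+1$, with $a^*=k+1$. By (A), the series $I_{j+1}$ is the sum of $c_v(R)\Psi_v$ over the $v$ with first entry $j$. For $j>k$ we have $c_v(R)=0$, since $R_k=1$. This proves the formula.

Group the labels by $k$ and the indices $v$ by $j$. The matrix $(c_v(R))$ is block triangular. Its $k$-th diagonal block is the tensor product of identity matrices for $i<k$ and of the matrices $(R(\xi'_{i\nu}))_{R\in\mathcal E_i,\,\nu}$ for $i>k$. These are invertible by Lemma~\ref{sector}.
\end{proof}

\subsection{Local solutions}

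We adapt the labels to $P$. Let $\Lambda_{i\nu}$ be the polynomial of degree less than $p_i'$ with $f_i[\Lambda_{i\nu}]=g_{i\nu}$. A \emph{$P$-label of depth $a$} is a tuple $R$ such that:
\begin{itemize}
\item $R_i\in\mathcal E_i$ for $d(i)\le a$, and the first exponential member is $1$;
\item $R_i=\Lambda_{i\nu_i}$ for some $\nu_i$ if $d(i)>a$;
\item the form $\sum_{d(i)\le a}\omega_iy_i$ is non-zero and has depth $a$.
\end{itemize}
Define $u_R$ by \eqref{uR}, with the ray chosen for this form.

Whether a label satisfies $d(\ell_R)=a$ depends only on its members with $d(i)\le a$. So passing from labels to $P$-labels is just a change of basis in the factors with $d(i)>a$. Hence Theorem~\ref{global} also holds for $P$-labels. For a $P$-label of depth $a$ we put
\[
\widehat u_R=I_a\Bigl(\prod_if_i[R_i]\Bigr).
\]

\begin{thm}\label{local}
The $\widehat u_R$ form a basis of solutions at $P$. Each is a holomorphic function at $P$ times the monomial $\rho^\kappa$ given by \eqref{kappa}. Those of depth $a$ form a basis of $E_a$, and $u_R-\widehat u_R\in E_1+\dots+E_{a-1}$.
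\end{thm}

\begin{proof}
By Lemma~\ref{regions}, $u_R\in E_1+\dots+E_a$ and $\widehat u_R$ is its component in $E_a$. It therefore suffices to show, for each $b<m$, that the $u_R$ of depth at most $b$ span $E_1+\dots+E_b$. We return to the original labels. Let $u=\sum c_Ru_R$, where all the $\ell_R$ vanish on $Z_b$, and suppose $u\in E_1+\dots+E_b$. We must show that all $c_R$ vanish.

Freeze the coordinates $\rho_{b'}$ with $b'\ne b$, and write $y=\eta+\rho\eta'$ with $\eta\in Z_b$ and $\rho=\rho_b$. We may let $\eta'$ vary in a small open subset of $\C^{n+1}$. Apply Lemma~\ref{regions} to the flag $Z_b\subset\C^{n+1}$. The assumption on $u$ gives $\sum c_RI_2(\prod f_i[R_i])=0$.

Put $S=\{i:d(i)\le b\}$, $\lambda_S=\sum_{i\in S}\lambda_i$ and $\ell_S=\sum_{i\in S}\omega_iy_i$. The leading term of $I_2$ is $\rho^{-\lambda_S}$ times a non-zero function of $\eta$ times
\[
\Phi_R(\eta')=\fp\int e^{-L\sigma\ell_S(\eta')}\,\sigma^{\lambda_S}\prod_{i\notin S}f_i[R_i]\bigl((\sigma\eta'_i)^L\bigr)\,\frac{d\sigma}\sigma .
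\]
By genericity, $\lambda_S$ modulo $\Z$ determines which members $R_i$ $(i\in S)$ are exponential, and it determines the algebraic ones. So it is enough to prove that the $\Phi_R$ with a fixed $\lambda_S$ are linearly independent.

Suppose first that all $R_i$ $(i\in S)$ are algebraic. Then $\ell_S=0$. Absorb $\sigma^{\lambda_S}$ into one of the remaining factors by shifting its parameters. Up to a common monomial and non-zero constants, the $\Phi_R$ become the integrals \eqref{uR} for the indices outside $S$. They are independent by the proof of Theorem~\ref{global}, which also applies to a single index.

Otherwise, the distinct forms $\ell_S$ that occur have the same support and first coefficient $1$. So no two are proportional. Take a linear relation among the $\Phi_R$ and fix one of these forms. For each other form, apply a constant vector field in the variables $\eta_i'$ $(i\in S)$ that kills it but not the fixed one. This gives, for some $N$,
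\[
\frac{d^N}{d\ell^N}\,\fp\int e^{-L\sigma\ell}\sigma^{\lambda_S}g(\sigma)\,\frac{d\sigma}\sigma=0 ,
\]
where $g$ is the corresponding combination of the products over $i\notin S$.

Continue this identity horizontally to $\ell=+\infty$, where all its terms are integrals along the positive axis. By Watson's lemma and \eqref{nonint}, every coefficient of the expansion of $g$ at $\sigma=0$ vanishes. So $g=0$ for all values of the $\eta'_i$ $(i\notin S)$. The products are linearly independent, and hence the relation is trivial.
\end{proof}

\subsection{Connection problem}

It remains to find the triangular matrix relating $u_R$ to $\widehat u_R$. A check mark denotes the same object for the system $\check\M$, in which all parameters are replaced by their negatives. The two systems have the same $P$-labels, under the obvious identification. For $v=(j,\nu)$ put
\begin{equation}\label{hv}
h_v=\prod_{i=0}^n\frac{\prod'_\mu2\ii\sin\pi(s_i+\alpha_{i\mu})}{\prod'_\mu2\ii\sin\pi(s_i-\alpha'_{i\mu})},
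\end{equation}
where the primes omit the vanishing factors.

\begin{prop}\label{pairing}
The pairing between the solutions of $\M$ and of $\check\M$ defined by $\langle\Psi_v,\check\Psi_{v'}\rangle=\delta_{vv'}h_v$ is invariant under monodromy.
\end{prop}

\begin{proof}
We use the twisted period relation \cite[Theorem 8.1]{M1} in the following form. Take a homogeneous GKZ system with matrix $A$, generic parameter $c$ and a unimodular regular triangulation. For a simplex $I$, let $\varphi_I(c)$ be the sum of $z^w/\Gamma(1+w)$ over the $w$ with $Aw=-c$ whose entries outside $I$ are integers. Then all the sums
\[
\sum_I\frac{\partial^\mu\varphi_I(c)\;\partial^{\mu'}\varphi_I(-c)}{\prod\sin\pi(A_I^{-1}c)}
\]
are constant multiples of cohomology intersection numbers, and hence are single-valued. So the tensor $\sum_I\varphi_I(c)\otimes\varphi_I(-c)/\prod\sin\pi(A_I^{-1}c)$ is invariant.

For $\M$ the entries of $w$ are $s_i-\alpha'_{i\mu}$ and $-s_i-\alpha_{i\mu}$, and the variables are $(-1)^{p'_i}x_i$. The triangulation of the vertex is unimodular \cite[\S6.4]{MO}, and the simplex of $v$ consists of the entries that do not vanish at $(s_i)$. The reflection formula gives
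\[
\Psi_v=(2\pi\ii)^{-j}\prod_i\e(-p'_is_i/2)\;{\prod_{i,\mu}}'\frac{\pi}{\sin\pi(\alpha'_{i\mu}-s_i)}\cdot\varphi_v .
\]
The first product cancels against its counterpart in $\check\Psi_v$. The simplex has $\sum p'_i-n+j$ entries of the first kind and $\sum p_i-j$ of the second. Substituting, we find that the invariant tensor is a constant multiple of $\sum_v\Psi_v\otimes\check\Psi_v/h_v$. The pairing is its inverse.
\end{proof}

Order the $P$-labels by depth, and define the matrices
\[
C=(c_v(R))_{R,v},\qquad B=C\,\operatorname{diag}(h_v)\,{}^t\check C .
\]
Their entries are given by \eqref{cv} and \eqref{hv}. A subscript $a$ or $<a$ selects the $P$-labels of depth $a$ or of depth less than $a$.

\begin{thm}\label{connection}
The matrices $B_{<a,<a}$ are invertible. Along the path of Theorem~\ref{global},
\[
(\widehat u_R)_{R\text{ of depth }a}=\bigl(C_a-B_{a,<a}\,B_{<a,<a}^{-1}\,C_{<a}\bigr)\,(\Psi_v)_v .
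\]
\end{thm}

\begin{proof}
The exponents \eqref{kappa} of $\check\M$ are the negatives of those of $\M$ modulo $\Z$. By \eqref{nonint} and Proposition~\ref{pairing}, $E_a$ is orthogonal to $\check E_{a'}$ for $a\ne a'$. So the pairing is perfect on $E_{<a}\times\check E_{<a}$, where $E_{<a}=\sum_{a'<a}E_{a'}$.

By Theorem~\ref{local}, the $u_R$ and the $\check u_R$ of depth less than $a$ are bases of these two spaces. By Theorem~\ref{global}, $B$ is the matrix of the pairings $\langle u_R,\check u_{R'}\rangle$. Hence $B_{<a,<a}$ is invertible. Finally, $\widehat u_R$ is the unique element of $u_R+E_{<a}$ orthogonal to $\check E_{<a}$. Solving for it gives the formula.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Example: singular points inside the torus}

At points where no coordinate vanishes, the result is simpler and no blowing up is needed. Let $y^0$ be such a point, normalized as in \S4.1. For a label $R$, write the product of the expansions at infinity of its factors as
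\[
e^{-L\tau\ell_R}\sum_{l\ge0}A_l(y)\,\tau^{\lambda_R-l},\qquad \lambda_R=\sum_i\lambda_i .
\]
Define the one-variable connection coefficients $D_i$ by $g_{i\nu}=\sum_{R\in\mathcal E_i}D_i(\nu,R)f_i[R]$. Thus $D_i$ is the inverse of the matrix $(R(\xi'_{i\nu}))$.

\begin{cor}
A basis of solutions near $y^0$ consists of the $u_R$ with $\ell_R(y^0)\ne0$, which are holomorphic at $y^0$, and of the convergent series
\[
\widehat u_R=L\sum_{l\ge0}A_l(y)\,\Gamma(\lambda_R-l)\,(L\ell_R)^{l-\lambda_R}\qquad(\ell_R(y^0)=0).
\]
In particular the local monodromy group is abelian, however many singular hyperplanes pass through $y^0$. For the series of type $F$, that is, for $v=(0,\nu)$, the difference
\[
\Psi_v-\sum_{\ell_R(y^0)=0,\ R_0=1}\ \prod_{i=1}^nD_i(\nu_i,R_i)\;\widehat u_R
\]
is holomorphic at $y^0$.
\end{cor}

\begin{proof}
If $\ell_R(y^0)\ne0$, the integral \eqref{uR} converges uniformly near $y^0$. This settles the case where $y^0$ is not singular. Otherwise apply Theorem~\ref{local} to the flag $Z_1\subset\C^{n+1}$, where $Z_1$ is the smallest flat containing $y^0$. All indices have depth $1$, so the integrals defining $I_2$ are Gamma integrals. This gives the stated series. It converges in a neighbourhood of $y^0$, because the formal solutions of \eqref{ode} satisfy $|A_l|\le c^{l+1}l!$ for some constant $c$.

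By Theorem~\ref{global}, $\Psi_{(0,\nu)}=\sum_{R_0=1}\prod_{i\ge1}D_i(\nu_i,R_i)\,u_R$. Each $u_R-\widehat u_R$ is holomorphic at $y^0$ by Theorem~\ref{local}.
\end{proof}

For Appell's $F_2(x,y)$ we have $L=1$ and $(p_0,p_1,p_2)=(0,1,1)$. The four labels have the forms $1$, $1-x$, $1-y$ and $1-x-y$, up to a common factor. At $(1,1)$ the first and last give the holomorphic solutions, and the other two give the singular ones. The remaining point of \cite[\S5.5]{MO}, where $x+y=1$ meets the line at infinity, is covered by Theorems~\ref{local} and \ref{connection} with $Z_1=\{y_0=y_1+y_2=0\}$.

\end{document}
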